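\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim \theclaim.}}{\hfill$\blacksquare$\medskip}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\phom}{\textnormal{PHom}}
\newcommand{\csp}{\textnormal{CSP}}
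\newcommand{\sa}{\textnormal{SA}}
\newcommand{\ghw}{\operatorname{ghw}}

\title{Weisfeiler-Leman invariance, the Sherali-Adams hierarchy,\\ and the limits of treewidth\\ for Promise Constraint Satisfaction seen from the other side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of pairs $(\bA,\bB)$ of relational structures defines a promise problem: given a pair and a structure $\bX$, accept if $\bB$ is homomorphic to $\bX$, and reject if not even $\bA$ is. When $\bA=\bB$ and the arity is bounded, treewidth governs both the complexity of the problem and the power of the standard relaxations. We show that, with a promise, it still governs the relaxations but no longer governs the complexity. Level $k$ of the Sherali-Adams hierarchy solves the problem if and only if there is a structure of treewidth less than $k$ between the two members of each pair, and no test preserved by homomorphisms and by level $k$ of Weisfeiler-Leman equivalence does better. This rests on a decomposition theorem that holds at every level. On the other hand, the Constraint Satisfaction Problem over any class of hypergraphs, of arbitrary arity, is polynomial-time equivalent to a promise problem of arity two. Among these problems, Weisfeiler-Leman invariance corresponds to bounded hypertree width while, under the Exponential Time Hypothesis, fixed-parameter tractability corresponds to bounded submodular width. In particular, we obtain a problem of arity two that is solvable in polynomial time and defeats every level of both hierarchies, so the analogue of Grohe's theorem fails for promise problems.
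\end{abstract}

\section{Introduction}

The homomorphism problem asks whether one relational structure can be mapped to another so that all relations are preserved. It is NP-complete, and there are two classical ways of looking for tractable cases. One fixes the target, which gives the Constraint Satisfaction Problem (CSP) over a template. The other restricts the source, and is usually referred to as looking at the problem from the other side. The second point of view is the natural one for evaluating conjunctive queries and for detecting small patterns in a large graph.

On both sides, two hierarchies of relaxations play a central role: the Sherali-Adams (SA) hierarchy of linear programs and the Weisfeiler-Leman (WL) hierarchy of equivalences $\equiv_k$. Butti and Dalmau \cite{BD} proved that at the first level they are two views of one notion. The program $\sa^1(\bA,\bB)$ is feasible exactly when $\bA$ can be connected to $\bB$ by homomorphisms and $\equiv_1$-equivalences, and hence a CSP is WL invariant at this level exactly when $\sa^1$ decides it. Barto, Butti and Dalmau \cite{BBD} extended this to promise and valued problems. For $k>1$, the decomposition in these papers passes through auxiliary structures over a larger signature, and it does not say what can be reached by homomorphisms and $\equiv_k$ themselves.

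Seen from the other side, the picture for bounded arity is complete. If the source structures are homomorphically equivalent to structures of bounded treewidth, then local consistency solves the problem \cite{DKV}. If they are not, then local consistency fails \cite{ABD07}, as do SA \cite{CRZ} and WL (see \cite{BovaChen,Neuen}). Grohe \cite{Grohe} showed that, for recursively enumerable classes, every polynomial-time algorithm fails as well unless $\mathrm{FPT}=\mathrm{W[1]}$. Richer behaviour requires unbounded arity. There, bounded hypertree width \cite{GLS}, bounded fractional hypertree width \cite{GroheMarx,Marx10} and bounded submodular width are increasingly general conditions, and Marx \cite{Marx13} proved that the last one characterizes fixed-parameter tractability under the Exponential Time Hypothesis (ETH).

Asimi, Barto and Dalmau \cite{ABD24} introduced the promise version of the problem seen from the other side. For a pair $(\bA,\bB)$ with $\bA\to\bB$, the task is to tell the structures that receive a homomorphism from $\bB$ from those that do not receive one from $\bA$. When $\bA$ and $\bB$ are cliques, this is the parameterized approximation of the clique number \cite{Chalermsook,Lin}. The problem is clearly tractable if each pair has a \emph{sandwich} $\bA\to\bT\to\bB$ with $\bT$ of bounded treewidth, and this raises two questions. Do the SA and WL hierarchies solve anything else? Does any efficient algorithm?

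Our first main result addresses the first question, level by level. The program $\sa^k$ solves the problem if and only if there are sandwiches of treewidth less than $k$. The same condition is necessary for every test that is preserved by homomorphisms and by $\equiv_k$. This contrasts with promise problems over a fixed target, where SA is strictly stronger than local consistency \cite{AD}. Behind the result is a counterpart, at every level, of the decomposition of \cite{BD}. Starting from any structure $\bB$, homomorphisms and $\equiv_k$-equivalences lead to a finite structure whose small parts all map to $\bB$ through structures of treewidth less than $k$.

Our second main result answers the second question in the affirmative. To each hypergraph $H$ we associate a pair $(\bA_H,\bB_H)$ of structures of arity two, and we prove that the promise problem for these pairs is polynomial-time equivalent to the CSP on $H$. Thus the structural theory of unbounded arity reappears inside the promise problems of arity two. For these pairs, sandwiches of bounded treewidth, solvability by SA, and WL invariance are all equivalent to bounded hypertree width. The boundary of fixed-parameter tractability, however, is submodular width. In particular, some promise problems of arity two are solvable in polynomial time although they have no sandwiches of bounded treewidth.

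The proofs draw on several known ideas. Our equivalent structures come from the construction of Cai, F\"urer and Immerman \cite{CFI}, analysed by counting lifts of homomorphisms as in \cite{Roberson,Neuen}. The change we make is to transport the construction along homomorphisms, so that it destroys all of them at once while a copy of their common target survives on the other side. The induction that handles non-injective maps is modelled on the iterated partite construction of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. The part of the first result that concerns local consistency alone is close to known theorems on finite acyclic covers \cite{Otto,BGO}. The new algorithm contracts the input along clusters, which we obtain by the ball-growing method of Awerbuch and Peleg \cite{AP}.

Two things are not achieved here. First, we do not classify the complexity of all classes of pairs. We show that treewidth is the wrong measure, and we classify the classes that arise from hypergraphs. Second, for an arbitrary pair our decomposition uses several applications of $\equiv_k$. We prove that one application suffices when all homomorphisms from $\bA$ to $\bB$ are injective and, up to a constant factor in the level, for the pairs $(\bA_H,\bB_H)$. We do not know whether it always does.

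\section{Preliminaries}

\paragraph*{Relational structures.}
We follow the notation of \cite{BD}. Structures are finite and written in boldface, with the same letter in standard type for the universe. The relation of $\bA$ named by a symbol $R$ is $R(\bA)$. An expression $R(\ba)$ with $\ba\in R(\bA)$ is a \emph{constraint} of $\bA$, and $\{\ba\}$ is the set of entries of $\ba$. We write $\bA\to\bB$ if there is a homomorphism from $\bA$ to $\bB$, and $\Hom(\bA;\bB)$ for the number of them. Substructures need not be induced. The \emph{image} of a homomorphism $h$ on $\bA$ has universe $h(A)$ and constraints $R(h(\ba))$, one for each constraint $R(\ba)$ of $\bA$. Given homomorphisms $\pi:\bY\to\bB$ and $h:\bA\to\bB$, a \emph{lift} of $h$ is a homomorphism $\tilde h:\bA\to\bY$ with $\pi\circ\tilde h=h$.

Throughout the paper, $k$ is a positive integer that is at least the maximum arity of the signature under consideration.

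\paragraph*{Treewidth and brambles.}
The \emph{Gaifman graph} of $\bA$ joins two distinct elements if they occur in a common constraint. A \emph{tree-decomposition} of $\bA$ assigns to each node $t$ of a tree a \emph{bag} $\beta(t)\subseteq A$. It is required that every constraint lies within a bag and that, for every element, the nodes whose bags contain it form a non-empty subtree. The structure $\bA$ has \emph{treewidth} less than $k$ if it has a tree-decomposition whose bags have size at most $k$.

Let $h:\bA\to\bB$ be a homomorphism. A \emph{$k$-bramble for $h$} is a family of non-empty connected sets in the Gaifman graph of $\bA$ such that
\begin{enumerate}
\item any two members intersect or are joined by an edge, and
\item for every $S\subseteq B$ with $|S|\le k$, some member is disjoint from $h^{-1}(S)$.
\end{enumerate}
By the theorem of Seymour and Thomas \cite{ST}, a graph of treewidth at least $k$ has a family of connected sets that satisfies the first condition and cannot be hit by $k$ vertices. Hence, if $\bA$ has treewidth at least $k$, then every injective homomorphism on $\bA$ has a $k$-bramble.

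\paragraph*{The Weisfeiler-Leman and Sherali-Adams hierarchies.}
We write $\bA\equiv_k\bB$ if $\Hom(\bT;\bA)=\Hom(\bT;\bB)$ for all $\bT$ of treewidth less than $k$. This agrees with the definition in \cite{BD} by Lemma~3 of that paper, and it is the same as equivalence in the $k$-variable logic with counting quantifiers \cite{Dvorak,BBD}. We write $\bA\leadsto_k\bB$ if there are structures $\bA=\bX_0,\bX_1,\dots,\bX_n=\bB$ such that, for each $i<n$, either $\bX_i\to\bX_{i+1}$ or $\bX_i\equiv_k\bX_{i+1}$.

The linear program $\sa^k(\bA,\bB)$ asks for two families of probability distributions. There is a distribution $p_U$ on the maps $U\to B$ for each non-empty $U\subseteq A$ with $|U|\le k$. There is also a distribution $p_{R(\ba)}$ for each constraint of $\bA$, on the maps $f:\{\ba\}\to B$ with $f(\ba)\in R(\bB)$. Whenever $U$ is contained in the domain of one of these distributions, the marginal of that distribution on $U$ must be $p_U$.

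Finally, we write $\bA\to_k\bB$ if every structure of treewidth less than $k$ that is homomorphic to $\bA$ is homomorphic to $\bB$. This is the condition tested by the local consistency algorithm with $k$ variables \cite{DKV}. The following lemma collects known facts and is proved in Appendix~\ref{app:chain}.

\begin{lemma}\label{le:chain}
If $\bA\leadsto_k\bB$, then $\sa^k(\bA,\bB)$ is feasible. If $\sa^k(\bA,\bB)$ is feasible, then $\bA\to_k\bB$.
\end{lemma}

\paragraph*{Promise problems seen from the other side.}
Let $\cP$ be a class of pairs $(\bA,\bB)$ of similar structures with $\bA\to\bB$. As in \cite{Grohe}, the signature may depend on the pair. An input of $\phom(\cP)$ consists of a pair $(\bA,\bB)\in\cP$ and a structure $\bX$. It must be accepted if $\bB\to\bX$ and rejected if $\bA\not\to\bX$. The parameter is the size of the pair. We say that $\sa^k$ \emph{decides} $\phom(\cP)$ if, for every pair in $\cP$, feasibility of $\sa^k(\bB,\bX)$ implies $\bA\to\bX$. We say that $\phom(\cP)$ is \emph{$\equiv_k$-invariant} if, for every pair in $\cP$, there are no $\bX_1\equiv_k\bX_2$ with $\bB\to\bX_1$ and $\bA\not\to\bX_2$.

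\paragraph*{Hypergraphs.}
In a hypergraph $H=(V,E)$ we assume that edges are non-empty and that every vertex lies in an edge. Two vertices are adjacent if they lie in a common edge, and connectivity refers to this adjacency. For a class $\cH$ of hypergraphs, an instance of $\csp(\cH)$ consists of some $H\in\cH$, a domain $D$, and an explicitly listed relation $R_e\subseteq D^e$ for each $e\in E$. A solution is a map $V\to D$ whose restriction to each $e$ lies in $R_e$.

The \emph{generalized hypertree width} $\ghw(H)$ is the least $w$ for which $H$ has a tree-decomposition in which every bag is covered by at most $w$ edges. It is within a constant factor of hypertree width \cite{AGG}. A \emph{$k$-hyperbramble} is a family of connected subsets of $V$ such that any two of them meet a common edge and, for any $k$ or fewer edges, some member is disjoint from their union. The next lemma is due to Adler, Gottlob and Grohe \cite{AGG}. We include a proof in Appendix~\ref{app:bramble}.

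\begin{lemma}\label{le:hyperbramble}
If $\ghw(H)>3k+1$, then $H$ has a $k$-hyperbramble.
\end{lemma}

We use fractional hypertree width and submodular width only through the following published results.
\begin{enumerate}
\item[(F)] If $\cH$ has bounded fractional hypertree width, then $\csp(\cH)$ is solvable in polynomial time \cite{GroheMarx,Marx10}. This applies, in particular, if the edges of each $H\in\cH$ have non-negative weights of bounded total such that every vertex is covered with weight at least $1$.
\item[(S)] Let $\cH$ be recursively enumerable. If it has bounded submodular width, then $\csp(\cH)$ is fixed-parameter tractable with parameter $H$. Otherwise it is not, unless ETH fails \cite{Marx13}.
\end{enumerate}

\paragraph*{The transformation $H\mapsto(\bA_H,\bB_H)$.}
Let $H=(V,E)$ be a hypergraph and put $\ell=|V|$. We call the members of $V\cup E$ \emph{colours}. The signature has a unary symbol $U_z$ for each colour $z$ and one binary symbol $I$. If $(x,y)$ belongs to $I$, we call $y$ a \emph{successor} of $x$ and $x$ a \emph{predecessor} of $y$.

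The structure $\bB_H$ is the coloured incidence graph of $H$. Its universe is $V\cup E$, and
\[U_z(\bB_H)=\{z\},\qquad I(\bB_H)=\{(v,e)\mid v\in e\}.\]
The structure $\bA_H$ is obtained by replacing each incidence with a long zigzag. It has a \emph{principal} element $z$, of colour $z$, for each $z\in V\cup E$. Let $v\in V$, and let $e_1,\dots,e_d$ be the edges containing $v$. For each $e\ni v$ we add a path from the principal element $v$ to the principal element $e$. The inner elements of the path are new, and its sequence of colours is
\[v\;(e_1\,v\,e_2\,v\cdots e_d\,v)^{\ell}\;e.\]
The relation $U_z(\bA_H)$ consists of the elements of colour $z$. The relation $I(\bA_H)$ consists of all pairs of consecutive elements on these paths, with the element whose colour is a vertex written first.

The colouring $\chi:\bA_H\to\bB_H$ is the only homomorphism between the two structures. The pair can be computed from $H$ in polynomial time, and $H$ can be read off $\bB_H$. For a class $\cH$ we put $\cP_\cH=\{(\bA_H,\bB_H)\mid H\in\cH\}$.

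\subsection{Main results}

Our first result determines the power of each level of the relaxations.

\begin{theorem}\label{thm:power}
Let $\bA$ and $\bB$ be similar structures. The following are equivalent:
\begin{enumerate}
\item There is a structure $\bT$ of treewidth less than $k$ with $\bA\to\bT\to\bB$;\label{it:sandwich}
\item $\bA\to\bX$ for every $\bX$ with $\bB\to_k\bX$;\label{it:cons}
\item $\bA\to\bX$ for every $\bX$ such that $\sa^k(\bB,\bX)$ is feasible;\label{it:sa}
\item $\bA\to\bX$ for every $\bX$ with $\bB\leadsto_k\bX$.\label{it:chain}
\end{enumerate}
These conditions imply the next one. If every homomorphism from $\bA$ to $\bB$ is injective, they are equivalent to it.
\begin{enumerate}
\setcounter{enumi}{4}
\item $\bA\to\bX_2$ whenever $\bB\to\bX_1$ and $\bX_1\equiv_k\bX_2$.\label{it:single}
\end{enumerate}
\end{theorem}

The substance of Theorem~\ref{thm:power} lies in the following construction.

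\begin{theorem}\label{thm:unfold}
For every structure $\bB$ and every $m\ge0$ there is a structure $\bX$ with $\bB\leadsto_k\bX$ and $\bX\to\bB$ that has the following property. For every substructure $\bF$ of $\bX$ with at most $m$ elements, there is a structure $\bT$ of treewidth less than $k$ with $\bF\to\bT\to\bB$.
\end{theorem}

Our second result shows that, in the presence of a promise, arity two is as expressive as unbounded arity.

\begin{theorem}\label{thm:transfer}
For every class $\cH$ of hypergraphs, $\phom(\cP_\cH)$ and $\csp(\cH)$ are equivalent under deterministic polynomial-time many-one reductions that leave $H$ unchanged.
\end{theorem}

For these problems we can locate both the limit of the relaxations and the limit of efficient computation.

\begin{theorem}\label{thm:class}
Let $\cH$ be a class of hypergraphs. The following are equivalent:
\begin{enumerate}
\item $\cH$ has bounded generalized hypertree width;\label{c:ghw}
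\item The pairs in $\cP_\cH$ have sandwiches of bounded treewidth;\label{c:sandwich}
\item $\sa^k$ decides $\phom(\cP_\cH)$ for some $k$;\label{c:sa}
\item $\phom(\cP_\cH)$ is $\equiv_k$-invariant for some $k$.\label{c:wl}
\end{enumerate}
In contrast, $\phom(\cP_\cH)$ is solvable in polynomial time whenever $\cH$ has bounded fractional hypertree width. If $\cH$ is recursively enumerable and ETH holds, then $\phom(\cP_\cH)$ is fixed-parameter tractable if and only if $\cH$ has bounded submodular width.
\end{theorem}

\section{Proof of Theorems \ref{thm:power} and \ref{thm:unfold}}

We begin with a construction that removes any finite number of homomorphisms into $\bB$, using a single $\equiv_k$-equivalence.

\begin{lemma}\label{le:twins}
Let $h_i:\bA_i\to\bB$, for $i=1,\dots,n$, be homomorphisms each of which has a $k$-bramble. Then there are structures $\bX_1$, $\bX_2$ and a homomorphism $\pi:\bX_2\to\bB$ such that $\bB\to\bX_1$, $\bX_1\equiv_k\bX_2$, and no $h_i$ has a lift to $\bX_2$.
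\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the Gaifman graph of $\bA_i$. We assume that these graphs are disjoint. We write $\Gamma$ for their union and $h$ for the union of the maps $h_i$.

Let $S\subseteq B$ with $|S|\le k$. At least one member of the $i$th bramble avoids $h^{-1}(S)$. All members that do so lie in the same component of $\Gamma_i-h^{-1}(S)$, because any two of them intersect or are joined by an edge. Call this component $C_i(S)$. A member that avoids $h^{-1}(S')$ also avoids $h^{-1}(S)$ for every $S\subseteq S'$. Hence
\begin{equation}\label{eq:nested}
C_i(S')\subseteq C_i(S)\qquad\text{whenever }S\subseteq S'\text{ and }|S'|\le k.
\end{equation}

For $b\in B$, let $D_b$ be the set of ordered pairs $(a,a')$ such that $aa'$ is an edge of $\Gamma$ and $h(a)=b$. Given a function $c$ from the vertices of $\Gamma$ to $\Ftwo$, we define a structure $\bY_c$. Its elements are the pairs $(b,\varphi)$, with $b\in B$ and $\varphi:D_b\to\Ftwo$, that satisfy
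\begin{equation}\label{eq:parity}
\sum_{a':\,(a,a')\in D_b}\varphi(a,a')=c(a)\qquad\text{for every }a\in h^{-1}(b).
\end{equation}
Two elements $(b,\varphi)$ and $(b',\varphi')$, not necessarily distinct, \emph{agree} if $\varphi(a,a')=\varphi'(a',a)$ for every edge $aa'$ of $\Gamma$ with $h(a)=b$ and $h(a')=b'$. A tuple belongs to $R(\bY_c)$ if its first components form a tuple of $R(\bB)$ and every two of its entries agree. The projection $\pi(b,\varphi)=b$ is then a homomorphism from $\bY_c$ to $\bB$.

Choose $a_i\in C_i(\emptyset)$ for each $i$, and from now on let $c$ be the indicator function of $\{a_1,\dots,a_n\}$. We set $\bX_1=\bY_0$ and $\bX_2=\bY_c$. The map $b\mapsto(b,0)$ shows that $\bB\to\bX_1$.

\begin{claim}
No $h_i$ has a lift to $\bX_2$.
\end{claim}
\begin{claimproof}
Suppose that $a\mapsto(h(a),\varphi_a)$ is a lift of $h_i$. The ends of an edge $aa'$ of $\Gamma_i$ occur in a common constraint. So their images agree, and $\varphi_a(a,a')=\varphi_{a'}(a',a)$. For each $a\in A_i$, take the equation (\ref{eq:parity}) that $\varphi_a$ satisfies at $a$, and add these equations. Each edge contributes two equal terms to the left-hand side, which is therefore $0$. The right-hand side is $1$, a contradiction.
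\end{claimproof}

\begin{claim}\label{cl:lift}
If $\bT$ has treewidth less than $k$, then every homomorphism $g:\bT\to\bB$ has a lift to $\bX_2$.
\end{claim}
\begin{claimproof}
For a function $\psi$ from the edges of $\Gamma$ to $\Ftwo$, let $\partial\psi(a)$ be the sum of $\psi$ over the edges at $a$. Given $S\subseteq B$ with $|S|\le k$, say that $\psi$ is \emph{good for $S$} if $\partial\psi+c$ is the indicator function of a set $\{u_1,\dots,u_n\}$ with $u_i\in C_i(S)$ for all $i$. We need three facts.
\begin{enumerate}
\item[(a)] The zero function is good for $\emptyset$. By (\ref{eq:nested}), a function that is good for $S$ is good for every subset of $S$.
\item[(b)] Suppose that $\psi$ is good for $S$, that $S\subseteq S'$, and that $|S'|\le k$. Then some $\psi'$ is good for $S'$ and coincides with $\psi$ on all edges with an end in $h^{-1}(S)$. Indeed, by (\ref{eq:nested}) there is, for each $i$, a path inside $C_i(S)$ from $u_i$ to a vertex of $C_i(S')$. We add the indicator functions of these paths to $\psi$.
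\item[(c)] Suppose that $\psi$ is good for $S$. For $b\in S$, put $y_\psi(b)=(b,\varphi)$, where $\varphi(a,a')=\psi(aa')$. This is an element of $\bX_2$, because $\partial\psi=c$ on $h^{-1}(S)$. Any two such elements agree.
\end{enumerate}
Take a rooted tree-decomposition of $\bT$ with bags $\beta(t)$ of size at most $k$, and put $S_t=g(\beta(t))$. Using (a) and (b), choose from the root downwards a function $\psi_t$ that is good for $S_t$. We do this so that, whenever $t'$ is a child of $t$, the functions $\psi_t$ and $\psi_{t'}$ coincide on all edges with an end in $h^{-1}(S_t\cap S_{t'})$.

Send $x\in\beta(t)$ to $y_{\psi_t}(g(x))$. This value is the same for two adjacent nodes whose bags contain $x$, so it does not depend on $t$. Every constraint of $\bT$ lies within a bag, and hence by (c) we have defined a lift of $g$.
\end{claimproof}

Now let $\bT$ have treewidth less than $k$, and fix $g:\bT\to\bB$. The lifts of $g$ to $\bY_c$ are the solutions of a linear system over $\Ftwo$, made up of parity equations and agreement equations. The lifts of $g$ to $\bY_0$ are the solutions of the associated homogeneous system. By Claim~\ref{cl:lift} the first system is solvable, so the two have equally many solutions. Summing over $g$ gives $\Hom(\bT;\bX_1)=\Hom(\bT;\bX_2)$. Hence $\bX_1\equiv_k\bX_2$.
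\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unfold}]
We argue by induction on $m$. For $m=0$ we take $\bX=\bB$. Let $m\ge1$, and let $\bX'$ be the structure obtained for $m-1$.

Consider the inclusion maps of all substructures of $\bX'$ that have at most $m$ elements and treewidth at least $k$. Each of them has a $k$-bramble. Lemma~\ref{le:twins}, applied with $\bX'$ in the role of $\bB$, gives a structure $\bX$ with $\bX'\leadsto_k\bX$ and a homomorphism $\pi:\bX\to\bX'$ along which none of these inclusions lifts. Clearly $\bB\leadsto_k\bX$ and $\bX\to\bB$.

Let $\bF$ be a substructure of $\bX$ with at most $m$ elements, and let $\bF'$ be its image under $\pi$. If $\pi$ is not injective on $F$, then $\bF'$ has at most $m-1$ elements. In this case the induction hypothesis gives $\bF\to\bF'\to\bT\to\bB$ with $\bT$ of treewidth less than $k$. If $\pi$ is injective on $F$, then it restricts to an isomorphism from $\bF$ to $\bF'$, whose inverse is a lift of the inclusion of $\bF'$. So $\bF'$ has treewidth less than $k$, and we can take $\bT=\bF'$.
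\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
The implication $(\ref{it:sandwich})\Rightarrow(\ref{it:cons})$ holds by the definition of $\to_k$. Lemma~\ref{le:chain} gives $(\ref{it:cons})\Rightarrow(\ref{it:sa})\Rightarrow(\ref{it:chain})$, and $(\ref{it:chain})\Rightarrow(\ref{it:single})$ is trivial.

For $(\ref{it:chain})\Rightarrow(\ref{it:sandwich})$, take $\bX$ from Theorem~\ref{thm:unfold} with $m=|A|$. By (\ref{it:chain}) there is a homomorphism from $\bA$ to $\bX$. Its image $\bF$ has at most $m$ elements. Hence $\bA\to\bF\to\bT\to\bB$ for some $\bT$ of treewidth less than $k$.

Finally, suppose that (\ref{it:single}) holds and that all homomorphisms from $\bA$ to $\bB$ are injective. Taking $\bX_1=\bX_2=\bB$ shows that $\bA\to\bB$. Assume that $\bA$ has treewidth at least $k$. Then every homomorphism from $\bA$ to $\bB$ has a $k$-bramble, and we apply Lemma~\ref{le:twins} to all of them. Any homomorphism $f:\bA\to\bX_2$ would be a lift of $\pi\circ f$, so $\bA\not\to\bX_2$. This contradicts (\ref{it:single}). Therefore $\bA$ has treewidth less than $k$, and (\ref{it:sandwich}) holds with $\bT=\bA$.
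\end{proof}

\section{Proof of Theorems \ref{thm:transfer} and \ref{thm:class}}

Fix $H=(V,E)$, and recall that $\ell=|V|$. Let $\bX$ be a structure similar to $\bB_H$. For $e\in E$ we put $X_e=U_e(\bX)$. For $v\in V$ we let $X_v$ be the set of those $x\in U_v(\bX)$ that have a successor in $X_e$ for every $e\ni v$. Let $G_v$ be the graph on $X_v$ in which two elements are adjacent if they have a common successor in $X_e$ for some $e\ni v$.

A homomorphism from $\bB_H$ needs each incidence to be satisfied exactly. For a homomorphism from $\bA_H$, it is enough to satisfy it up to distance $\ell$.

\begin{lemma}\label{le:walk}
Let $s_z\in X_z$ for each $z\in V\cup E$. Suppose that, whenever $v\in e$, the element $s_e$ has a predecessor in $X_v$ at distance at most $\ell$ from $s_v$ in $G_v$. Then $\bA_H\to\bX$.
\end{lemma}

\begin{proof}
Send each principal element $z$ to $s_z$. The paths of $\bA_H$ meet only in principal elements, so we can treat them one at a time.

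Let $v\in e$, and let $e_1,\dots,e_d$ be the edges containing $v$. Choose $s_v=x_0,x_1,\dots,x_\ell$ in $X_v$ so that consecutive terms are equal or adjacent and $x_\ell$ is a predecessor of $s_e$. The path from $v$ to $e$ consists of $\ell$ rounds followed by the principal element $e$. Each round is coloured $v,e_1,v,\dots,e_d,v$ and begins where the previous one ends.

In round $j$, pick $i$ such that $x_{j-1}$ and $x_j$ have a common successor $y\in X_{e_i}$. This is also possible when $x_{j-1}=x_j$, by the definition of $X_v$. Send the element of colour $e_i$ to $y$. Send the elements of colour $v$ that come before it to $x_{j-1}$, and those that come after it to $x_j$. Every other element of the round has a colour $e_{i'}$, and its two neighbours have the same image. Send it to a successor of that image in $X_{e_{i'}}$.
\end{proof}

We shall exploit this slack by contracting sets of radius at most $\ell$. The next lemma chooses them so that few of them are adjacent to a typical element. It is a weighted form of the ball-growing argument of \cite{AP}.

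\begin{lemma}\label{le:cluster}
Consider a bipartite graph with sides $P$ and $Q\neq\emptyset$ in which every vertex of $P$ has a neighbour. Give each $q\in Q$ a positive integer weight $\omega(q)$, and let $W$ be the total weight. In polynomial time one can partition $P$ into clusters, each with a centre, so that the following hold.
\begin{enumerate}
\item Every vertex of a cluster is at distance at most $2\ell$ from its centre.
\item If $\mu(q)$ is the maximum of $1$ and the number of clusters adjacent to $q$, then
\[\sum_{q\in Q}\omega(q)\mu(q)\le W^{1+1/\ell}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We remove clusters from $P$ one at a time. Pick a remaining vertex $x$ and put $P_0=\{x\}$. Let $Q_i$ be the set of neighbours of $P_i$, and let $P_{i+1}$ be the set of remaining vertices of $P$ that have a neighbour in $Q_i$. These sets increase with $i$. There is some $i<\ell$ with
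\[\omega(Q_{i+1})\le W^{1/\ell}\,\omega(Q_i),\]
since otherwise $\omega(Q_\ell)>W\omega(Q_0)\ge W$. Such an $i$ can be found with integer arithmetic, by raising both sides to the power $\ell$. We remove $P_{i+1}$ as a cluster with centre $x$, and we call $Q_i$ its \emph{core}. The first condition clearly holds.

After this removal, no remaining vertex has a neighbour in $Q_i$. Hence the cores of different clusters are disjoint, and they contain no isolated vertex of $Q$. The vertices adjacent to the cluster are exactly those of $Q_{i+1}$, whose weight is at most $W^{1/\ell}$ times that of the core. Each isolated vertex $q$ contributes just $\omega(q)$. So the sum in the second condition is at most $W^{1/\ell}W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We first reduce $\csp(\cH)$ to $\phom(\cP_\cH)$. Given $H$, $D$ and the relations $R_e$, define $\bX$ by
\[U_v(\bX)=\{v\}\times D,\qquad U_e(\bX)=\{e\}\times R_e,\]
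\[I(\bX)=\{((v,f(v)),(e,f))\mid v\in e,\ f\in R_e\}.\]
A solution clearly yields a homomorphism from $\bB_H$ to $\bX$. Conversely, let $g:\bA_H\to\bX$, and let $v\in e$. If $v\in e'$, then each element of $U_{e'}(\bX)$ has exactly one predecessor in $U_v(\bX)$. So $g$ is constant on the elements of colour $v$ along the path from $v$ to $e$, and $g(v)$ is a predecessor of $g(e)$. Thus the images of the principal elements $v\in V$ describe a solution. In particular, an instance without a solution gives $\bA_H\not\to\bX$.

We now reduce $\phom(\cP_\cH)$ to $\csp(\cH)$. Given $H$ and $\bX$, let
\[Q=\{(e,y)\mid e\in E,\ y\in X_e\},\qquad n=|Q|.\]
If $n=0$, then $\bB_H\not\to\bX$ and we output an instance with empty relations. So assume that $n\ge1$, and enumerate $V$ as $v_1,\dots,v_\ell$.

For $j=1,\dots,\ell$ in turn, we apply Lemma~\ref{le:cluster} to the bipartite graph with sides $X_{v_j}$ and $Q$ in which $x$ is joined to $(e,y)$ if $v_j\in e$ and $(x,y)\in I(\bX)$. We use the weights $\omega_j=\mu_1\mu_2\cdots\mu_{j-1}$, where $\mu_i$ is the function produced in step $i$ and $\omega_1=1$. This partitions each $X_v$ into clusters. Every member of a cluster is at distance at most $\ell$ from the centre in $G_v$.

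The output is the following instance on $H$. The values of a variable $v$ are the clusters of $X_v$. A tuple of clusters $(K_v)_{v\in e}$ belongs to $R_e$ if some $y\in X_e$ has a predecessor in every $K_v$.

\begin{claim}
The relations $R_e$ have at most $n^3$ tuples in total, and they can be listed in polynomial time.
\end{claim}
\begin{claimproof}
Put $W_j=\sum_{q\in Q}\mu_1(q)\cdots\mu_j(q)$. Then $W_0=n$, and Lemma~\ref{le:cluster} gives $W_j\le W_{j-1}^{1+1/\ell}$. Hence
\[W_\ell\le n^{(1+1/\ell)^\ell}\le n^3 .\]
An element $q=(e,y)$ witnesses at most $\mu_1(q)\cdots\mu_\ell(q)$ tuples. These form a Cartesian product, which can be listed directly.
\end{claimproof}

\begin{claim}
If $\bB_H\to\bX$, then the instance has a solution. If the instance has a solution, then $\bA_H\to\bX$.
\end{claim}
\begin{claimproof}
Let $g:\bB_H\to\bX$. Then $g(v)\in X_v$ for all $v\in V$. Assigning to $v$ the cluster of $g(v)$ satisfies each $R_e$, with witness $g(e)$.

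Conversely, let $(K_v)_{v\in V}$ be a solution. Let $s_v$ be the centre of $K_v$, and let $s_e\in X_e$ be a witness for the tuple $(K_v)_{v\in e}$. If $v\in e$, then $s_e$ has a predecessor in $K_v$, and this predecessor is at distance at most $\ell$ from $s_v$. So Lemma~\ref{le:walk} applies.
\end{claimproof}

Thus inputs that must be accepted are mapped to instances with a solution, and inputs that must be rejected are mapped to instances without one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The two statements on complexity follow from Theorem~\ref{thm:transfer} together with (F) and (S). The implications $(\ref{c:sandwich})\Rightarrow(\ref{c:sa})\Rightarrow(\ref{c:wl})$ follow from Theorem~\ref{thm:power}. The next claim proves $(\ref{c:ghw})\Rightarrow(\ref{c:sandwich})$.

\begin{claim}
If $\ghw(H)\le w$, then there is a structure $\bT$ of treewidth at most $2w$ with $\bA_H\to\bT\to\bB_H$.
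\end{claim}
\begin{claimproof}
Take a tree-decomposition of $H$ in which each bag $\beta(t)$ is covered by a set $\lambda(t)$ of at most $w$ edges. We may assume that no bag is contained in an adjacent bag, so that the tree has at most $\ell$ nodes. For each $e\in E$, attach a new leaf $t_e$ to an original node whose bag contains $e$, and put $\beta(t_e)=e$ and $\lambda(t_e)=\{e\}$. Every path in the resulting tree has at most $\ell+1$ edges.

The structure $\bT$ has three kinds of elements.
\begin{itemize}
\item For each node $t$ and each $e\in\lambda(t)$ there is an element $(t,e)$ of colour $e$. Let $\Lambda_t$ be the set of these elements for a given $t$.
\item For each tree edge $tt'$ and each $v\in\beta(t)\cap\beta(t')$ there is an element $(tt',v)$ of colour $v$. Every element of $\Lambda_t\cup\Lambda_{t'}$ whose colour contains $v$ is a successor of it.
\item For each element $(tt',v)$ and each $e\ni v$ there is one further successor of $(tt',v)$, of colour $e$, which has no other neighbour.
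\end{itemize}
The colouring is a homomorphism from $\bT$ to $\bB_H$.

To decompose $\bT$, give each node $t$ the bag $\Lambda_t$, and subdivide each tree edge $tt'$ by a node with bag $\Lambda_t\cup\Lambda_{t'}$. To this node attach one node with bag $\Lambda_t\cup\Lambda_{t'}\cup\{(tt',v)\}$ for each $v\in\beta(t)\cap\beta(t')$. To these attach bags of size two for the elements of the third kind. All bags have size at most $2w+1$.

It remains to apply Lemma~\ref{le:walk} to $\bT$. The elements of the third kind ensure that $G_v$ contains every element of colour $v$. Two elements $(tt',v)$ and $(t't'',v)$ are adjacent in $G_v$, because some edge in $\lambda(t')$ contains $v$. The nodes whose bags contain $v$ form a subtree with at least one edge. Hence $G_v$ is non-empty and has diameter at most $\ell$. Let $s_v$ be any element of colour $v$, and let $s_e=(t_e,e)$. Since $s_e$ has a predecessor of colour $v$ for each $v\in e$, the lemma gives $\bA_H\to\bT$.
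\end{claimproof}

By Lemma~\ref{le:hyperbramble}, the following claim proves $(\ref{c:wl})\Rightarrow(\ref{c:ghw})$.

\begin{claim}\label{cl:hard}
If $k\ge2$ and $H$ has a $k$-hyperbramble, then there are $\bX_1\equiv_k\bX_2$ with $\bB_H\to\bX_1$ and $\bA_H\not\to\bX_2$.
\end{claim}
\begin{claimproof}
For a member $K$ of the hyperbramble, let $\widehat K\subseteq A_H$ be the union of the paths that start at the principal elements $v\in K$. The set $\widehat K$ contains the principal element $e$ for every edge $e$ that meets $K$. It follows that $\widehat K$ is connected and that any two such sets intersect. The colours that occur in $\widehat K$ are the vertices of $K$ and the edges that meet $K$.

Let $S$ be a set of at most $k$ colours. Replace each vertex in $S$ by an edge that contains it, and choose $K$ disjoint from the union of the resulting edges. Then no colour of $S$ occurs in $\widehat K$. Hence the sets $\widehat K$ form a $k$-bramble for $\chi$.

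Apply Lemma~\ref{le:twins} to $\chi$. Since $\chi$ is the only homomorphism from $\bA_H$ to $\bB_H$, any homomorphism from $\bA_H$ to $\bX_2$ would be a lift of it. So there is none.
\end{claimproof}

This completes the proof.
\end{proof}

\section{Some Applications}

We first give an explicit counterexample to the promise analogue of Grohe's theorem. It uses a variant of the hypergraphs with which Grohe and Marx \cite{GroheMarx} separated fractional edge covers from hypertree width. For $N\ge2$, let the vertices of $H_N$ be the $N$-element subsets of $\{1,\dots,2N-1\}$. For each $i$ in this range, let $e_i$ be the edge consisting of the subsets that contain $i$.

\begin{corollary}
Let $\cP=\{(\bA_{H_N},\bB_{H_N})\mid N\ge2\}$, a class of pairs of arity two. Then $\phom(\cP)$ is solvable in polynomial time. However, for every $k\ge2$ it is not $\equiv_k$-invariant, it is not decided by $\sa^k$, and some pair in $\cP$ has no sandwich of treewidth less than $k$.
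\end{corollary}

\begin{proof}
Giving weight $1/N$ to every edge covers each vertex with weight $1$, and the total weight is less than $2$. So Theorem~\ref{thm:transfer} and (F) give the algorithm.

Any two $N$-element subsets of $\{1,\dots,2N-1\}$ intersect, so any two vertices lie in a common edge. Also, any $N-1$ edges miss some vertex. Hence the singletons form a $k$-hyperbramble for all $k<N$. The rest follows from Claim~\ref{cl:hard} and Theorem~\ref{thm:power}.
\end{proof}

Next we return to the decomposition theorem of \cite{BD}. At every level, the three relations in Lemma~\ref{le:chain} coincide once the last homomorphism is required only on parts of bounded size.

\begin{corollary}
Let $\bA$ and $\bB$ be similar structures. The following are equivalent:
\begin{enumerate}
\item $\bA\to_k\bB$;
\item For every $m$ there is a structure $\bX$ with $\bA\leadsto_k\bX$ all of whose substructures with at most $m$ elements are homomorphic to $\bB$;
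\item For every $m$ there is a structure $\bX$ with $\sa^k(\bA,\bX)$ feasible all of whose substructures with at most $m$ elements are homomorphic to $\bB$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(1)\Rightarrow(2)$, apply Theorem~\ref{thm:unfold} to $\bA$. Each small substructure maps to some $\bT\to\bA$ of treewidth less than $k$, and $\bT\to\bB$ by (1). Lemma~\ref{le:chain} gives $(2)\Rightarrow(3)$.

For $(3)\Rightarrow(1)$, let $\bT\to\bA$ have treewidth less than $k$, and take $\bX$ for $m=|T|$. By Lemma~\ref{le:chain} there is a homomorphism from $\bT$ to $\bX$. Its image has at most $m$ elements, and so it is homomorphic to $\bB$.
\end{proof}

The restriction to small parts cannot be removed, because $\bA\to_k\bB$ does not imply that $\sa^k(\bA,\bB)$ is feasible \cite{AD}.

Finally, our results give the exact limits of both hierarchies for approximating the clique number. Write $\bK_N$ for the complete graph on $N$ vertices.

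\begin{corollary}
Let $N>k\ge2$ and $m\ge1$.
\begin{enumerate}
\item There are graphs $\bX_1\equiv_k\bX_2$ such that $\bX_1$ contains $\bK_N$ and $\bX_2$ does not contain $\bK_{k+1}$.
\item There is a graph $\bX$ such that $\sa^k(\bK_N,\bX)$ is feasible and every subgraph of $\bX$ with at most $m$ vertices is $k$-colourable.
\end{enumerate}
\end{corollary}

\begin{proof}
The construction of Lemma~\ref{le:twins} turns graphs into graphs. For the first item, apply it to all homomorphisms from $\bK_{k+1}$ to $\bK_N$. These are injective, and $\bK_{k+1}$ has treewidth $k$.

For the second item, apply Theorem~\ref{thm:unfold} to $\bK_N$ and use Lemma~\ref{le:chain}. A structure of treewidth less than $k$ that maps to $\bK_N$ has no loops, and so it is $k$-colourable.
\end{proof}

Both statements are optimal, since $\bK_k$ has treewidth less than $k$ and is therefore detected at level $k$ of either hierarchy.

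\appendix

\section{Proof of Lemma \ref{le:chain}}\label{app:chain}

We use Lemma~3 and Theorem~4 of \cite{BD}. They provide an operator $\bX\mapsto\bX^{*_k}$ with the following two properties.
\begin{itemize}
\item $\bX\equiv_k\bY$ if and only if $\bX^{*_k}$ and $\bY^{*_k}$ are fractionally isomorphic.
\item $\sa^k(\bX,\bY)$ is feasible if and only if some sequence of homomorphisms and fractional isomorphisms leads from $\bX^{*_k}$ to $\bY^{*_k}$.
\end{itemize}
Suppose that $\bX_0,\dots,\bX_n$ witness $\bA\leadsto_k\bB$. If $\bX_i\to\bX_{i+1}$, then $\sa^k(\bX_i,\bX_{i+1})$ has an integral solution, so a sequence as above leads from $\bX_i^{*_k}$ to $\bX_{i+1}^{*_k}$. If $\bX_i\equiv_k\bX_{i+1}$, a single fractional isomorphism does. Concatenating these sequences shows that $\sa^k(\bA,\bB)$ is feasible.

For the second statement, let $p$ be a solution of $\sa^k(\bA,\bB)$, and let $g:\bT\to\bA$ be a homomorphism with $\bT$ of treewidth less than $k$. Take a rooted tree-decomposition of $\bT$ with non-empty bags $\beta(t)$ of size at most $k$, and put $S_t=g(\beta(t))$. From the root downwards, choose a map $f_t:S_t\to B$ in the support of $p_{S_t}$ that coincides with the map of the parent node on their common domain. This is possible because the two distributions have the same marginal there.

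Sending $x\in\beta(t)$ to $f_t(g(x))$ gives a well-defined map from $T$ to $B$. Let $R(\mathbf{x})$ be a constraint of $\bT$ within $\beta(t)$, and put $\ba=g(\mathbf{x})$. The restriction of $f_t$ to $\{\ba\}$ lies in the support of $p_{\{\ba\}}=p_{R(\ba)}$, so $f_t(\ba)\in R(\bB)$. Hence $\bT\to\bB$.\qed

\section{Proof of Lemma \ref{le:hyperbramble}}\label{app:bramble}

Suppose that $H$ has no $k$-hyperbramble. For $M\subseteq E$, consider the connected sets that meet more than half of the edges in $M$. Any two of them meet a common edge. So there is a set $S_M$ of at most $k$ edges whose union meets all of them. In other words, every component of $V\setminus\bigcup S_M$ meets at most half of the edges in $M$.

For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that are adjacent to a vertex of $C$. We prove the following by induction on $|C|$. Suppose that $C$ is non-empty and that $N(C)$ is covered by a set $M_0$ of at most $2k$ edges. Then there is a rooted tree of bags contained in $C\cup N(C)$ such that
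\begin{itemize}
\item the bags containing any given vertex form a subtree;
\item every bag is covered by at most $3k+1$ edges;
\item every edge that meets $C$ lies within a bag;
\item the root bag contains $N(C)$.
\end{itemize}
The case $C=V$ then gives $\ghw(H)\le3k+1$.

Let $M$ be obtained from $M_0$ by adding an edge that meets $C$, and put $Z=\bigcup(M\cup S_M)$. The root bag is $(C\cup N(C))\cap Z$. It contains $N(C)$ and is covered by at most $3k+1$ edges.

Let $C'$ be a component of $C\setminus Z$. Then $|C'|<|C|$, and $N(C')$ is contained in the root bag. Let $D$ be the component of $V\setminus\bigcup S_M$ that contains $C'$. A vertex of $N(C')$ that is not covered by $S_M$ lies in $D$ and in an edge of $M$. Since $|M|\le2k+1$, at most $k$ edges of $M$ meet $D$. So $N(C')$ is covered by at most $2k$ edges, and the induction hypothesis applies to $C'$.

We attach the trees obtained for all components $C'$ to the root. An edge that meets $C$ either meets some $C'$ or lies within the root bag. A vertex that occurs both inside and outside the tree of $C'$ belongs to $N(C')$, so it lies in the root of that tree and in the root bag. Hence all four conditions hold.\qed

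\end{document}
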